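# The existence of positive harmonic functions of linear growth, Applications to the converse of Kleiner's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct positive Lipschitz harmonic functions on a finitely generated group from a non-isometric action by similarities without a fixed point. The functions are limits of weighted push-forwards of the random walk. Such actions exist whenever a nilpotent quotient has an infinitely generated kernel, or an abelian quotient has an exponentially distorted kernel.

It follows that the conjecture of Meyerovitch and Yadin, the converse of Kleiner's theorem, holds for all elementary amenable groups. A version with quadratic growth holds for all groups of virtual first Betti number one.

## 1. Introduction

Let $G$ be a finitely generated group and $\mu$ a symmetric probability measure whose finite support $S$ generates $G$. Denote by $HF_k$ the space of $\mu$-harmonic functions $f$ with $|f(x)|\le C(1+|x|)^k$. Following Colding and Minicozzi [CM], Kleiner [K] showed that these spaces have finite dimension when $G$ has polynomial growth (see [P] for general $\mu$). This is the main step in his proof of Gromov's theorem. Meyerovitch and Yadin [MY] proposed the converse.

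**Conjecture.** *If $\dim HF_k<\infty$ for some $k\ge1$, then $G$ is virtually nilpotent.*

They proved it for virtually solvable groups, and hence for linear groups. It is also known for non-amenable groups and for groups having no finite index subgroup that maps onto $\mathbf Z$ (see [MY], [MPTY]). Connected locally compact groups are treated in [PY], and lamplighter groups in [BDKY]. Amir and Kozma [AK], extending [BE], found non-constant positive harmonic functions on every group of exponential growth. Their argument gives no polynomial bound, so it says nothing about $HF_k$.

Here we prove the conjecture for elementary amenable groups.

The method has an analogue in infinite ergodic theory. Martens [M] treats maps for which the push-forwards of a probability measure lose all their mass. He gives the initial measure large weights far away, chosen so that the mass arriving in one fixed piece stays bounded and does not die out. Local distortion bounds and irreducibility then yield a $\sigma$-finite invariant measure. In section 2 we give a similar construction for a random walk acting on a metric space. The weight is the logarithm of the contraction, and the masses of the limit, as functions of the starting point, are harmonic.

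For affine groups of local fields the limit is closely related to the infinite stationary measure of [BBE] and to the functions of [MY]. We need neither a field nor local compactness.

Call an action of a group $H$ on a non-empty complete metric space $(Y,d)$ *focal* if $H$ has no fixed point and
$$d(hy,hy')=e^{-\varphi(h)}d(y,y')$$
for some non-zero homomorphism $\varphi:H\to\mathbf R$. The word is borrowed from actions on hyperbolic spaces, see [CCMT].

**Theorem A.** *Suppose that a finite index subgroup of $G$ has a focal action. Then $G$ carries infinitely many linearly independent positive Lipschitz harmonic functions.*

In section 3 we construct focal actions for arbitrary finitely generated groups from the failure of a kernel to be finitely generated, or from its distortion. This replaces the reduction to affine groups in [MY], which is available only for solvable groups. In section 4 we deduce

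**Theorem B.** *For a finitely generated elementary amenable group $G$ the following are equivalent.*

1) *$G$ is virtually nilpotent;*
2) *$\dim HF_k<\infty$ for all $k\ge1$;*
3) *$\dim HF_k<\infty$ for some $k\ge1$;*
4) *the Lipschitz harmonic functions form a finite dimensional space;*
5) *every positive Lipschitz harmonic function is constant.*

A simple example is the extension by $\mathbf Z$ of the group of finitary permutations of $\mathbf Z$. It is not linear, and its virtually solvable quotients are virtually cyclic, so [MY] does not apply to it.

The appendix treats groups that need not be elementary amenable. The *virtual first Betti number* of $G$ is the supremum of $\dim\operatorname{Hom}(H,\mathbf R)$ over its finite index subgroups $H$.

**Theorem C.** *If $G$ has virtual first Betti number one and $\dim HF_2<\infty$, then $G$ is virtually cyclic.*

We do not prove the conjecture for all groups. Theorem 4.1 lists the restrictions that we obtain on a possible counterexample.

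We use the following notation. The word length with respect to $S$ is $|x|$, and $B_r=\{|x|\le r\}$. Put $Pf(x)=\sum_s\mu(s)f(xs)$ and $\Delta=P-1$. A function is harmonic if $\Delta f=0$, and Lipschitz if $f(xs)-f(x)$ is bounded for $x\in G$, $s\in S$. Lipschitz harmonic functions belong to $HF_1$. The letters $c,C$ denote positive constants that may change from line to line.

## 2. The construction of positive Lipschitz harmonic functions

In this section we fix a finite index subgroup $H\subset G$ and a focal action of $H$ on $Y$.

Choose $t\in H$ with $\varphi(t)>0$. It is a contraction, so it has a unique fixed point $y_0$. Choose $g\in H$ with $gy_0\ne y_0$, and put $a=gtg^{-1}t^{-1}$. The only fixed point of $gtg^{-1}$ is $gy_0$. Hence
$$\varphi(a)=0,\qquad \delta:=d(y_0,ay_0)>0 .$$

Write $G=\bigsqcup_{r\in T}Hr$ with $e\in T$, and define $\pi:G\to Y$ by $\pi(hr)=hy_0$.

**Lemma 2.1.** *The homomorphism $\varphi$ extends to a harmonic function on $G$ with $\varphi(hx)=\varphi(h)+\varphi(x)$ for $h\in H$, $x\in G$. For every finite set $F\subset G$ there is $C_0\ge1$ such that*
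$$|\varphi(xs)-\varphi(x)|\le C_0,\qquad d(\pi(xs),\pi(x))\le C_0e^{-\varphi(x)}\tag{2.1}$$
*for all $x\in G$ and $s\in F$.*

*Proof.* Put $\varphi_0(hr)=\varphi(h)$. The difference $\varphi_0(xs)-\varphi_0(x)$ depends only on $(Hx,s)$. It changes sign under the involution $(Hx,s)\mapsto(Hxs,s^{-1})$. Since $\mu$ is symmetric, $\Delta\varphi_0$ is a function on the finite set $H\backslash G$ with sum zero.

The walk on $H\backslash G$ is irreducible and doubly stochastic. So $\Delta\varphi_0=\Delta\varphi_1$ for a function $\varphi_1$ on $H\backslash G$, which we normalize by $\varphi_1(e)=0$. The extension is $\varphi_0-\varphi_1$.

Both inequalities in (2.1) are unchanged when $x$ is replaced by $hx$. Only finitely many cases remain to be bounded. ∎

Inequality (2.1) is our local distortion bound: near $x$ the map $\pi$ moves on the scale $e^{-\varphi(x)}$. We compare this scale with the distance to $y_0$. For a parameter $K\ge0$ define
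$$b(x)=\log\max\{1,d(\pi(x),y_0)\},\qquad v=\varphi+b,$$
$$V=\max\{v-K,0\},\qquad R=\max\{b,K-\varphi\}.$$
Then $R\ge0$ and $R=V-\varphi+K$. In particular $\Delta R=\Delta V$.

**Lemma 2.2.** *Let $F\subset G$ be finite and symmetric. There is $C$, independent of $K$, such that for all $s\in F$*

1) $|b(xs)-b(x)|\le Ce^{-v(x)}$ *whenever* $v(x)\ge C$;
2) $|R(xs)-R(x)|\le Ce^{-V(x)}$ *for all* $x$.

*In particular $R$ and $V$ are Lipschitz.*

*Proof.* By (2.1),
$$|e^{b(xs)}-e^{b(x)}|\le C_0e^{-\varphi(x)}=C_0e^{-v(x)}e^{b(x)}.$$
This gives $|b(xs)-b(x)|\le2C_0e^{-v(x)}$ as soon as $v(x)\ge\log2C_0$, which proves 1).

Since $e^{-\varphi}\le e^R$, the same inequality and (2.1) give $R(xs)\le R(x)+C_0$. By symmetry of $F$ the increments of $R$ are bounded by $C_0$, and those of $V$ by $2C_0$.

This proves 2) when $V(x)\le2C_0+\log2C_0$. Otherwise $V$ is positive at both $x$ and $xs$, so $R=b$ at both points. The estimate for $b$ then applies, and $v(x)\ge V(x)$. ∎

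The next lemma plays the role of irreducibility. It is the point at which the absence of a fixed point enters the estimates.

**Lemma 2.3.** *For every $K$ there is $m$ such that each $x\in G$ admits $w\in B_m$ with $v(xw)\ge K$.*

*Proof.* Write $x=hr$ and consider $w_1=r^{-1}t^k$ and $w_2=r^{-1}at^k$. The points $\pi(xw_1)=hy_0$ and $\pi(xw_2)=hay_0$ are at distance $e^{-\varphi(h)}\delta$. One of them is therefore at distance at least $e^{-\varphi(h)}\delta/2$ from $y_0$.

Since $\varphi(xw_i)=\varphi(h)+k\varphi(t)$, for this $i$ we get
$$v(xw_i)\ge k\varphi(t)+\log(\delta/2).$$
Take $k$ large. ∎

**Lemma 2.4.** *For a suitable $K$ there is a function $U$ on $G$ such that $U-V$ is bounded and*
$$\Delta U\ge ce^{-V/2}.$$

*Proof.* Choose $m_0\ge\max_{r\in T}|r^{-1}tr|$ and let $M=(P+\dots+P^{m_0})/m_0$. This is convolution by a symmetric finitely supported probability measure $\nu$, and $M\varphi=\varphi$.

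For fixed $x$ put $\xi_s=\varphi(xs)-\varphi(x)$. Then $\sum_s\nu(s)\xi_s=0$. If $x\in Hr$, the element $s=r^{-1}tr$ has $\nu(s)>0$ and $\xi_s=\varphi(t)$.

Define $\chi(u)=u+2e^{-u/2}$ for $u\ge0$, and $\chi(u)=2$ for $u\le0$. This function is $C^1$, convex and 1-Lipschitz, with $\chi''(u)=\frac12e^{-u/2}$ for $u>0$. Let
$$U_0=\chi(v-K)=V+2e^{-V/2}.$$

At a point with $v(x)<K$ the function $U_0$ takes its minimum, so $(M-1)U_0(x)\ge0$.

Suppose $u=v(x)-K\ge0$, with $K$ larger than the constant of Lemma 2.2 for $\operatorname{supp}\nu$. Then
$$(M-1)U_0(x)\ge\sum_s\nu(s)\bigl[\chi(u+\xi_s)-\chi(u)-\chi'(u)\xi_s\bigr]-Ce^{-v(x)} .$$
Every bracket is non-negative. The one with $\xi_s=\varphi(t)$ is at least $\frac14\varphi(t)^2e^{-(u+\varphi(t))/2}$. Thus
$$(M-1)U_0(x)\ge ce^{-u/2}-Ce^{-K}e^{-u},$$
where $c$ and $C$ do not depend on $K$. Fix $K$ so large that $Ce^{-K}\le c/2$. We have shown that $(M-1)U_0\ge0$ everywhere, and that $(M-1)U_0\ge ce^{-V/2}$ on $\{v\ge K\}$.

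We can write $M-1=\Delta\,Q(P)$ for a polynomial $Q$ with non-negative coefficients. With $m$ from Lemma 2.3, put
$$U=\frac1{(m+1)Q(1)}\sum_{j=0}^mP^jQ(P)U_0 .$$
This is a convex combination of finitely many functions $P^iU_0$, and $U_0$ is Lipschitz. Hence $U-U_0$ and $U-V$ are bounded. Moreover, $\Delta U$ is a positive multiple of
$$\sum_{j=0}^mP^j(M-1)U_0 .$$

If $v(x)\ge K$, the term $j=0$ gives the required bound. If $v(x)<K$, take $w$ from Lemma 2.3. Then $V(xw)\le Cm$, and the term $j=|w|$ is bounded below by a positive constant. ∎

From now on $K$ is fixed. The following estimate keeps the mass of each bounded piece under control.

**Lemma 2.5.** *There is $\theta>0$ such that*
$$\sup_{x\in G}\ \sum_{j\ge0}P^j\bigl(e^{-V/2-\theta R}\bigr)(x)<\infty .$$

*Proof.* The function $q=V-U$ is bounded. For small $\theta>0$ the function
$$\Phi=e^{-\theta R}(1+\theta q)$$
is therefore positive and bounded.

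Put $\rho_s=R(xs)-R(x)$ for $s\in S$. By Lemma 2.2,
$$e^{\theta R(x)}\Phi(xs)=e^{-\theta\rho_s}\bigl(1+\theta q(xs)\bigr)=1-\theta\rho_s+\theta q(xs)+O\bigl(\theta^2e^{-V(x)}\bigr).$$
Average over $s$ and use $\Delta R=\Delta V$. This gives
$$e^{\theta R}\Delta\Phi=-\theta\Delta U+O(\theta^2e^{-V}).$$
By Lemma 2.4, for $\theta$ small enough, $-\Delta\Phi\ge ce^{-V/2-\theta R}$. Finally,
$$\sum_{j<n}P^j(-\Delta\Phi)=\Phi-P^n\Phi\le\sup\Phi.\qquad∎$$

We now push forward. Let $P^j(x,z)$ be the transition probabilities and $\varphi_+=\max\{\varphi,0\}$. Define measures on $Y$ by
$$\lambda_{x,j}=\sum_{z\in G}P^j(x,z)\,\varphi_+(z)\,\delta_{\pi(z)} .$$

**Proposition 2.6.** *Let $\psi:Y\to\mathbf R$ be Lipschitz with bounded support. Then*
$$f_\psi(x)=\lim_{j\to\infty}\int\psi\,d\lambda_{x,j}$$
*exists. The function $f_\psi$ is harmonic and Lipschitz, and it differs from $\varphi_+\cdot(\psi\circ\pi)$ by a bounded function.*

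*Proof.* Let $u=\varphi_+\cdot(\psi\circ\pi)$, so that $\int\psi\,d\lambda_{x,j}=P^ju(x)$. For $s\in S$,
$$u(xs)-u(x)=\bigl(\varphi_+(xs)-\varphi_+(x)\bigr)\psi(\pi(x))+\varphi_+(xs)\bigl(\psi(\pi(xs))-\psi(\pi(x))\bigr).$$
By (2.1), both terms vanish outside a set of the form
$$W=\{x:\ \varphi(x)\ge-C,\ d(\pi(x),y_0)\le C\}.$$

The first term is bounded, and its $\mu$-average is zero when $\varphi(x)>C_0$. On $W$ the second term is $O\bigl((1+\varphi_+(x))e^{-\varphi_+(x)}\bigr)$. Hence $u$ is Lipschitz, and
$$|\Delta u|\le C(1+\varphi_+)e^{-\varphi_+}\mathbf 1_W .$$

On $W$ the functions $b$ and $R$ are bounded, and $V\le\varphi_++C$. Therefore $|\Delta u|\le Ce^{-V/2-\theta R}$ everywhere. By Lemma 2.5,
$$P^ju=u+\sum_{i<j}P^i\Delta u$$
converges pointwise, and the limit differs from $u$ by a bounded function. So the limit is Lipschitz. It is fixed by $P$ because $S$ is finite. ∎

When closed balls in $Y$ are compact, $\psi\mapsto f_\psi(x)$ is integration against a $\sigma$-finite measure. We need only the numbers $f_\psi(x)$. Theorem A follows from

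**Theorem 2.7.** *There is a sequence of non-negative Lipschitz functions $\psi_i$ with bounded support such that the $f_{\psi_i}$ are positive and linearly independent.*

*Proof.* For $h\in H$ we have $\pi(ht^k)=hy_0$. Proposition 2.6 gives
$$\lim_{k\to\infty}\frac1k f_\psi(ht^k)=\varphi(t)\,\psi(hy_0).\tag{2.2}$$

The points $y_i=t^iay_0$, $i\ge1$, satisfy $d(y_i,y_0)=e^{-i\varphi(t)}\delta$. So each of them is at positive distance from the set of the others. Choose $\psi_i\ge0$ with $\psi_i(y_i)=1$ and $\psi_i(y_l)=0$ for $l\ne i$.

By (2.2) the functions $f_{\psi_i}$ are linearly independent. They are non-negative, harmonic and non-zero, hence positive. ∎

## 3. The initial actions

In this section we look for the focal actions needed to start the construction. Let $H$ be a group with a finite symmetric generating set $\Sigma$, and let $|\cdot|_H$ be its word length.

For a non-zero homomorphism $\varphi:H\to\mathbf R$, give the edge $\{x,xs\}$ of the Cayley graph the $\varphi$-length
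$$e^{-\varphi(x)}+e^{-\varphi(xs)}.$$
Let $d_\varphi$ be the resulting path metric and $Y_\varphi$ the completion. Left multiplication by $h$ is a similarity of $Y_\varphi$ with ratio $e^{-\varphi(h)}$.

We say that $\varphi$ *collapses* if $H$ has a fixed point in $Y_\varphi$. Otherwise the action on $Y_\varphi$ is focal.

**Lemma 3.1.** *Let $\mathcal K$ be a compact set of non-zero collapsing homomorphisms $H\to\mathbf R$. There is $C$ such that*
$$d_\varphi(x,y)\le C\bigl(e^{-\varphi(x)}+e^{-\varphi(y)}\bigr)$$
*for all $\varphi\in\mathcal K$ and $x,y\in H$.*

*Proof.* It suffices to find $C$ on a neighbourhood of each $\varphi_0\in\mathcal K$. If $\omega\in Y_{\varphi_0}$ is the fixed point, then
$$d_{\varphi_0}(x,\omega)=e^{-\varphi_0(x)}d_{\varphi_0}(e,\omega).$$
Choosing $\varphi_0(g)$ large, we obtain $g\in H$ with $d_{\varphi_0}(g,sg)<\frac12$ for all $s\in\Sigma$.

These inequalities are witnessed by finitely many finite paths. They therefore persist for $\varphi$ near $\varphi_0$, together with a bound $d_\varphi(e,g)\le C_1$. For such $\varphi$ we have $d_\varphi(xg,xsg)\le\frac12e^{-\varphi(x)}$. So right multiplication by $g$ contracts $d_\varphi$ by a factor at least two. It follows that
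$$d_\varphi(x,y)\le C_1e^{-\varphi(x)}+\tfrac12d_\varphi(x,y)+C_1e^{-\varphi(y)} .\qquad∎$$

A finitely generated subgroup $N\subset H$ is *subexponentially distorted* if for every $\eta>0$ there is $C_\eta$ with $|n|_N\le C_\eta e^{\eta|n|_H}$ for all $n\in N$.

The next proposition is a quantitative form of the finite generation criterion of Bieri, Neumann and Strebel [BNS]. The device of pushing paths towards the origin is theirs, see also [BR]. The weights are added here in order to control lengths.

**Proposition 3.2.** *Let $\alpha:H\to\mathbf Z^d$ be an epimorphism with kernel $N$. Suppose that every non-zero homomorphism $H\to\mathbf R$ vanishing on $N$ collapses. Then $N$ is finitely generated and subexponentially distorted.*

*Proof.* We may assume $d\ge1$. Let $\|\cdot\|$ be the Euclidean norm and $c_0=\max_{s\in\Sigma}\|\alpha(s)\|$. Fix $\eta>0$ and put $w(x)=e^{\eta\|\alpha(x)\|}$. The *weight* of the edge $\{x,xs\}$ is $w(x)+w(xs)$. The weight of a path is the sum of the weights of its edges.

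For a unit vector $\zeta$ let $\varphi_\zeta=-\eta\langle\zeta,\alpha(\cdot)\rangle$. For $x\notin N$ let $\zeta(x)=\alpha(x)/\|\alpha(x)\|$. For each fixed $g$,
$$\frac{w(xg)}{w(x)}=e^{-\varphi_{\zeta(x)}(g)}(1+o(1))\qquad\text{as }\|\alpha(x)\|\to\infty .\tag{3.1}$$

*Step 1: replacing a distant edge.* Let $C$ be the constant of Lemma 3.1 for the family $\{\varphi_\zeta\}$. Choose $\Lambda\ge1$ with $Ce^{-\Lambda}(1+e^{\eta c_0})<\frac14$. Choose a finite set $F\subset H$ with $\max_{g\in F}\varphi_\zeta(g)\ge\Lambda+1$ for all $\zeta$. For $x\notin N$ select $g(x)\in F$ with $\varphi_{\zeta(x)}(g(x))\ge\Lambda+1$.

Fix $g,g'\in F$ and $s\in\Sigma$. The set of $\zeta$ with $\varphi_\zeta(g)\ge\Lambda$ and $\varphi_\zeta(g')\ge\Lambda$ is compact. For each such $\zeta$, Lemma 3.1 gives a path from $g$ to $sg'$ of $\varphi_\zeta$-length less than $\frac14$. This is an open condition on $\zeta$, so finitely many paths suffice for all choices of $g,g',s,\zeta$.

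If $\|\alpha(x)\|$ is large, then $\zeta(xs)$ is close to $\zeta(x)$, and so $\varphi_{\zeta(x)}(g(xs))\ge\Lambda$. Translate the appropriate path on the left by $x$ and apply (3.1). We find $\rho>0$ such that the set $\Omega=\{\|\alpha\|\le\rho\}$ has the following properties.

1) If $x\notin\Omega$, then $w(xg(x))\le\frac12w(x)$.
2) If $x,xs\notin\Omega$, then $xg(x)$ and $xs\,g(xs)$ are joined by a path of weight at most $\frac12w(x)$.

*Step 2: retracting onto $\Omega$.* For $x\in H$, iterate $x\mapsto xg(x)$ until $\Omega$ is reached, and call the resulting point $p(x)$. The iteration stops by 1). For $x\in\Omega$ we have $p(x)=x$.

If an edge has an endpoint in $\Omega$, both endpoints reach $\Omega$ in a bounded number of iterations. Their images under $p$ are then joined by a path with at most $C_2$ edges, for some constant $C_2$. This path lies in $\Omega'=\{\|\alpha\|\le\rho+c_0C_2\}$.

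We claim that for every edge of weight $\omega$, the images of its endpoints are joined inside $\Omega'$ by a path with at most $C_2\omega$ edges. All edge weights are at least $2$, so we may use induction on $\lfloor\log_2\omega\rfloor$. Edges meeting $\Omega$ have just been treated.

For any other edge, $p(x)=p(xg(x))$ holds at both endpoints. The path in 2) has total weight at most $\omega/2$. Apply the induction hypothesis to its edges and concatenate. This proves the claim.

*Step 3: the length in $N$.* Apply the claim to the edges of a geodesic from $e$ to $n\in N$. We obtain a path from $e$ to $n$ inside $\Omega'$ with at most
$$2C_2|n|_He^{\eta c_0|n|_H}$$
edges.

The set $\Omega'$ is a finite union of cosets of $N$. Choose representatives $\sigma(x)\in Nx$ for these cosets, with $\sigma=e$ on $N$. The elements $\sigma(x)s\,\sigma(xs)^{-1}$ attached to the edges of $\Omega'$ form a finite subset of $N$. Their product along our path is $n$.

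So $N$ is finitely generated, and $|n|_N\le C|n|_He^{\eta c_0|n|_H}$. Any two word lengths on $N$ are comparable, and $\eta$ was arbitrary. ∎

To pass from abelian to nilpotent quotients, we show that the deeper layers of the lower central series collapse automatically.

**Lemma 3.3.** *Let $L$ be a finitely generated normal subgroup of $H$. Let $\varphi:L\to\mathbf R$ be a homomorphism invariant under conjugation by $H$. Suppose there are $z_j\in L\setminus\{e\}$ with $|\varphi(z_j)|/|z_j|_H\to\infty$. Then $\varphi$ collapses, as a homomorphism of $L$.*

*Proof.* Let $d_\varphi$ be the metric on $L$, and write $c_h(x)=hxh^{-1}$. For a generator $s$ of $L$,
$$d_\varphi(c_h(x),c_h(xs))=e^{-\varphi(x)}d_\varphi(e,c_h(s)).$$
Hence there is $\Lambda\ge1$ such that $c_h$ is $\Lambda$-Lipschitz for all $h\in\Sigma$. For arbitrary $h\in H$ it is $\Lambda^{|h|_H}$-Lipschitz.

Take $t\in L$ with $\varphi(t)>0$. The sequence $t^k$ converges to a point $y\in Y_\varphi$. Fix $x\in L$ and put
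$$D=d_\varphi(y,xy)=\lim_k d_\varphi(t^k,xt^k).$$
For $z\in L$, the distance from $c_z(xt^k)$ to $zxt^k$ is $e^{-\varphi(zxt^k)}d_\varphi(e,z^{-1})$. This tends to zero, and the same holds with $e$ in place of $x$. Therefore
$$e^{-\varphi(z)}D=\lim_k d_\varphi\bigl(c_z(t^k),c_z(xt^k)\bigr)\le\Lambda^{|z|_H}D .$$
Taking $z=z_j^{\pm1}$ with $j$ large gives $D=0$. So $L$ fixes $y$. ∎

**Proposition 3.4.** *Suppose that $H$ has no focal action and that $H/N$ is nilpotent. Then $N$ is finitely generated.*

*Proof.* Let $H_i$ be the preimage in $H$ of the $i$-th term of the lower central series of $H/N$. Thus $H_1=H$, and $H_i=N$ for large $i$. Assume that $H_i$ is finitely generated. We show first that every non-zero $\varphi:H_i\to\mathbf R$ vanishing on $H_{i+1}$ collapses.

For $i=1$ this is the hypothesis. Let $i\ge2$. The group $H_i/H_{i+1}$ is central in $H/H_{i+1}$, so $\varphi$ is invariant under $H$. This group is generated by commutators $[x,y]$ with $x\in H$ and $y\in H_{i-1}$. Choose one with $\varphi([x,y])\ne0$. The elements $z_j=[x^j,y^j]$ satisfy
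$$\varphi(z_j)=j^2\varphi([x,y]),\qquad |z_j|_H=O(j),$$
so Lemma 3.3 applies.

By Proposition 3.2, the kernel of the map from $H_i$ to $H_i/H_{i+1}$ modulo torsion is finitely generated. It contains $H_{i+1}$ with finite index. Hence $H_{i+1}$ is finitely generated, and the induction continues. ∎

## 4. Applications to elementary amenable groups

We say that a finitely generated group has *property (F)* if none of its finite index subgroups has a focal action. This property passes to quotients and to finite index subgroups. Sections 2 and 3 combine into a statement valid for all groups.

**Theorem 4.1.** *Suppose that the Lipschitz harmonic functions on $G$ form a finite dimensional space, or that every positive Lipschitz harmonic function is constant. Then $G$ has property (F). Every group $G$ with property (F) satisfies the following.*

1) *If $G/N$ is virtually nilpotent, then $N$ is finitely generated.*
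2) *If $H\subset G$ has finite index, the kernel of every epimorphism $H\to\mathbf Z^d$ is finitely generated and subexponentially distorted.*

*Proof.* The first assertion is Theorem A. For 1), apply Proposition 3.4 to a finite index subgroup $H\supset N$ with $H/N$ nilpotent. Assertion 2) is Proposition 3.2. ∎

The next lemma uses two classical results, both proved in [R]. By a theorem of Mal'cev, a virtually polycyclic group has a finite index subgroup with nilpotent derived subgroup. By a theorem of P. Hall, if $L$ is a nilpotent normal subgroup of $\Gamma$ and $\Gamma/L'$ is nilpotent, then $\Gamma$ is nilpotent.

**Lemma 4.2.** *A virtually polycyclic group with property (F) is virtually nilpotent.*

*Proof.* Pass to a finite index subgroup $\Gamma$ with $\Gamma'$ nilpotent. The group $\Gamma'$ has finite index in the kernel of the torsion-free abelianization of $\Gamma$. By Theorem 4.1 it is subexponentially distorted.

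For $g\in\Gamma$ and $n\in\Gamma'$ we thus have $|g^kng^{-k}|_{\Gamma'}\le e^{o(k)}$. So the eigenvalues of $g$ on $(\Gamma'/\Gamma'')\otimes\mathbf C$ have modulus at most one. They are the eigenvalues of an invertible integer matrix, so they are roots of unity by Kronecker's theorem.

Let $g_1,\dots,g_l$ generate $\Gamma$. Choose $m$ such that each $g_i^m$ acts unipotently on $(\Gamma'/\Gamma'')\otimes\mathbf Q$ and trivially on the torsion of $\Gamma'/\Gamma''$. These automorphisms commute. Hence the finite index subgroup
$$\Gamma_1=\langle\Gamma',g_1^m,\dots,g_l^m\rangle$$
has $\Gamma_1/\Gamma''$ nilpotent. Hall's theorem shows that $\Gamma_1$ is nilpotent. ∎

Let $EG_0$ consist of the trivial group. For an ordinal $\beta>0$, let $EG_\beta$ consist of

- the directed unions of groups from earlier classes, and
- the groups having a normal subgroup in an earlier class with finite or abelian quotient.

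Each class is closed under taking subgroups. Every elementary amenable group belongs to one of these classes ([C], [O]). The induction below follows the pattern of Chou's theorem on the growth of such groups.

**Theorem 4.3.** *A finitely generated elementary amenable group with property (F) is virtually nilpotent.*

*Proof.* Let $G$ have property (F). We prove by induction on $\beta$ that $G$ is virtually nilpotent if it has a normal subgroup $N\in EG_\beta$ with $G/N$ virtually nilpotent. The theorem is the case $N=G$.

For $\beta=0$ there is nothing to prove. Let $\beta>0$. By Theorem 4.1 the group $N$ is finitely generated. If it is a directed union of groups from earlier classes, it belongs to an earlier class, and we are done.

Otherwise $N$ has a normal subgroup $L$ in an earlier class, with $N/L$ finite or abelian. In the finite case, let $L_0$ be the intersection of the finitely many subgroups of $N$ of index $[N:L]$. In the abelian case, let $L_0=N'$.

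In both cases $L_0\subset L$ is normal in $G$, and $N/L_0$ is finite or finitely generated abelian. So $G/L_0$ is virtually polycyclic. It has property (F), and is therefore virtually nilpotent by Lemma 4.2. Since $L_0$ belongs to an earlier class, the induction hypothesis applies. ∎

Property (F) passes to quotients. Theorems A and 4.3 therefore give

**Corollary 4.4.** *If $G$ has an elementary amenable quotient that is not virtually nilpotent, then $G$ carries infinitely many linearly independent positive Lipschitz harmonic functions.*

*Proof of Theorem B.* The implication 1) ⇒ 2) is Kleiner's theorem ([K], [P]), and 2) ⇒ 3) ⇒ 4) are immediate. On a group of polynomial growth every positive $\mu$-harmonic function is constant [HS], so 1) ⇒ 5). By Corollary 4.4, each of 4) and 5) implies 1). ∎

## Appendix: Groups of virtual first Betti number one

Here we prove Theorem C. If it failed, harmonic functions on a slab would be exponentially close to constant along the kernel of a map onto $\mathbf Z$. By Proposition 3.2 that kernel is too little distorted to allow this.

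We use the following result of [MPTY]. If $\dim HF_k<\infty$, there is a finite index subgroup $H$ on which every function in $HF_k$ restricts to a polynomial of degree at most $k$. Such polynomials factor through a torsion-free nilpotent quotient of $H$. On $\mathbf Z$ they are the usual polynomials.

*Proof of Theorem C.* Assume that $\dim HF_2<\infty$ and that $G$ is not virtually cyclic. Take $H$ as above. After shrinking it, we may assume that $H$ is normal and has first Betti number one.

Let $\varphi:H\to\mathbf Z$ be an epimorphism with kernel $N$, and choose $t\in H$ with $\varphi(t)=1$. The group $N$ is infinite and normal in $G$. By Theorem 4.1 it is finitely generated and subexponentially distorted.

Extend $\varphi$ harmonically as in Lemma 2.1, whose construction of the extension does not use an action. Call the functions $c_1\varphi+c_2$, with $c_1,c_2\in\mathbf R$, *affine*. They are constant on the cosets of $N$. Left translates of affine functions are affine, because $\varphi(gx)\mp\varphi(x)$ is harmonic and $H$-invariant for the appropriate sign, and hence constant.

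The function $\Delta(\varphi^2)$ is $H$-invariant, non-negative and not identically zero. Let $\sigma^2>0$ be its mean over $H\backslash G$.

**Claim 1.** *Every $f\in HF_2$ is affine.*

*Proof of claim.* A torsion-free nilpotent quotient of $H$ has first Betti number at most one, so it is cyclic. Apply the result of [MPTY] to the left translates of $f$. It shows that $f$ is $N$-invariant and that each function $k\mapsto f(t^kx)$ is a polynomial of degree at most two.

The function $f(t^2x)-2f(tx)+f(x)$ is then harmonic and $H$-invariant, hence equal to a constant $2c_2$. Similarly $f(tx)-f(x)-2c_2\varphi(x)$ is constant. It follows that
$$f=c_2\varphi^2+c_1\varphi+f_0$$
with $f_0$ an $H$-invariant function. Averaging $\Delta f=0$ over $H\backslash G$ gives $c_2\sigma^2=0$. Then $f_0$ is harmonic, hence constant. ∎

Choose $\ell$ such that $B_{\ell-1}$ contains $t$ and a finite symmetric generating set of $N$. For $f:G\to\mathbf R$ put
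$$[f]_x=\min_{A\text{ affine}}\ \max_{xB_\ell}|f-A| .$$

**Claim 2.** *There is $r\ge1$ such that every $f$ harmonic on $xB_r$ satisfies*
$$[f]_x\le\tfrac12\max_{y\in xB_r}[f]_y .$$

*Proof of claim.* Suppose not. After translating and scaling, for each $r$ we have a function $f_r$, harmonic on $B_r$, with $[f_r]_e>\frac12$ and $[f_r]_y\le1$ for $y\in B_r$. Let $A_y$ be an optimal affine function at $y$. Subtracting $A_e$ from $f_r$, we may assume $A_e=0$.

For neighbours $y,ys\in B_r$, the affine function $A_y-A_{ys}$ is bounded by $2$ on $yB_{\ell-1}$. Its value at any point $z$ is therefore at most $C(1+|y^{-1}z|)$ in modulus. Summing along a geodesic gives
$$|f_r(z)|\le C(1+|z|)^2\qquad\text{for }z\in B_r .$$
A subsequence converges pointwise to some $f\in HF_2$ with $[f]_e\ge\frac12$. This contradicts Claim 1. ∎

Let $\rho$ be large and $\Omega=\{|\varphi|\le\rho\}$. Suppose that $f:G\to[0,1]$ is harmonic on $\Omega$. For $x\in N$ the set $\Omega$ contains $xB_{c\rho}$. Iterating Claim 2 gives $[f]_x\le Ce^{-\kappa\rho}$, with $\kappa>0$ independent of $\rho$ and $f$. Affine functions are constant on $N$, so summing along a geodesic in $N$ yields
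$$|f(n)-f(e)|\le C|n|_N\,e^{-\kappa\rho}\qquad(n\in N).\tag{A.1}$$

We now exhibit a function violating (A.1). Write each $x\in G$ uniquely as $x=n(x)t^ku$, with $n(x)\in N$, $k\in\mathbf Z$, and $u$ in a fixed transversal of $H$ containing $e$.

One step of the walk from $x$ multiplies $n(x)$ on the right by $t^kn't^{-k}$, where $n'$ ranges over a fixed finite subset of $N$. On $\Omega$ we have $|k|\le\rho+C$. Subexponential distortion shows that each such factor has $N$-length at most $e^{o(\rho)}$.

Let $X_j$ be the random walk and $\tau$ its exit time from $\Omega$. There is an $H$-invariant function $f_1$ with $\Delta(\varphi^2-f_1)=\sigma^2$. Optional stopping gives $E_x\tau\le C\rho^2$. Thus $\tau\le4C\rho^2$ with probability at least $\frac34$. For large $\rho$ and every $x\in N$ we conclude that
$$P_x\bigl(|x^{-1}n(X_\tau)|_N\le e^{\kappa\rho/2}\bigr)\ge\tfrac34 .$$

Define
$$f(x)=P_x\bigl(|n(X_\tau)|_N\le e^{\kappa\rho/2}\bigr).$$
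This function is harmonic on $\Omega$, and $f(e)\ge\frac34$. Since $N$ is infinite, it contains an element $n$ with $|n|_N=\lceil3e^{\kappa\rho/2}\rceil$. The triangle inequality gives $f(n)\le\frac14$. But (A.1) gives $|f(n)-f(e)|\le Ce^{-\kappa\rho/2}$, a contradiction for large $\rho$. ∎

## References

[AK] G. Amir, G. Kozma, *Every exponential group supports a positive harmonic function*, arXiv:1711.00050.

[BBE] M. Babillot, P. Bougerol, L. Élie, *The random difference equation $X_n=A_nX_{n-1}+B_n$ in the critical case*, Ann. Probab. 25 (1997) 478–493.

[BDKY] I. Benjamini, H. Duminil-Copin, G. Kozma, A. Yadin, *Minimal growth harmonic functions on lamplighter groups*, New York J. Math. 23 (2017) 833–858.

[BE] P. Bougerol, L. Élie, *Existence of positive harmonic functions on groups and on covering manifolds*, Ann. Inst. H. Poincaré Probab. Statist. 31 (1995) 59–80.

[BNS] R. Bieri, W. D. Neumann, R. Strebel, *A geometric invariant of discrete groups*, Invent. Math. 90 (1987) 451–477.

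[BR] R. Bieri, B. Renz, *Valuations on free resolutions and higher geometric invariants of groups*, Comment. Math. Helv. 63 (1988) 464–497.

[C] C. Chou, *Elementary amenable groups*, Illinois J. Math. 24 (1980) 396–407.

[CCMT] P.-E. Caprace, Y. Cornulier, N. Monod, R. Tessera, *Amenable hyperbolic groups*, J. Eur. Math. Soc. 17 (2015) 2903–2947.

[CM] T. H. Colding, W. P. Minicozzi II, *Harmonic functions on manifolds*, Ann. of Math. 146 (1997) 725–747.

[HS] W. Hebisch, L. Saloff-Coste, *Gaussian estimates for Markov chains and random walks on groups*, Ann. Probab. 21 (1993) 673–709.

[K] B. Kleiner, *A new proof of Gromov's theorem on groups of polynomial growth*, J. Amer. Math. Soc. 23 (2010) 815–829.

[M] M. Martens, *The existence of $\sigma$-finite invariant measures, Applications to real 1-dimensional dynamics*, arXiv preprint (1992).

[MPTY] T. Meyerovitch, I. Perl, M. Tointon, A. Yadin, *Polynomials and harmonic functions on discrete groups*, Trans. Amer. Math. Soc. 369 (2017) 2205–2229.

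[MY] T. Meyerovitch, A. Yadin, *Harmonic functions of linear growth on solvable groups*, Israel J. Math. 216 (2016) 149–180.

[O] D. V. Osin, *Elementary classes of groups*, Math. Notes 72 (2002) 75–82.

[P] I. Perl, *Harmonic functions on locally compact groups of polynomial growth*, arXiv preprint (2017).

[PY] I. Perl, A. Yadin, *Polynomially growing harmonic functions on connected groups*, Groups Geom. Dyn. 18 (2024).

[R] D. J. S. Robinson, *A Course in the Theory of Groups*, second edition, Springer, 1996.
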